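\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,url,mathptmx}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\X}{\mathcal X}

\begin{document}
\title[Maxwell--Chern--Simons system]{On non-topological Maxwell--Chern--Simons vortices: uniqueness and nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-topological solutions of the self-dual Maxwell--Chern--Simons system
\[
-\Delta u=a-e^u-4\pi N\delta_0,\qquad -\Delta a=e^u(1-a)-k(a-e^u)\quad\text{in }\R^2 .
\]
For every coupling $k>0$ and every vortex number $N\ge0$ we prove the following.
\begin{enumerate}
\item A radial solution is determined by its magnetic flux. Its decay exponent can be any number larger than $2N+4$, and no other.
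\item The linearized system at a radial solution is nondegenerate in every Fourier mode $j$ outside the range $2\le j\le N$, apart from the translations when $N=0$.
\end{enumerate}
For $N=0$ this leads to a classification of all non-topological solutions. The results extend to the full model the theorem of Chan, Fu and Lin on the scalar Chern--Simons equation. The main tool is an identity which writes the second variation as a sum of squares on a subspace of codimension one.
\end{abstract}

\maketitle

\section{Introduction}

Let $q>0$ be the electric charge, $\kappa>0$ the Chern--Simons constant and $N\ge0$ an integer. In the model of Lee, Lee and Min \cite{LLM}, a static self-dual configuration with a vortex of multiplicity $N$ at the origin is described by
\begin{equation}\label{phys}
\left\{\begin{array}{l}
\Delta u=2q^2(e^u-1)+2\kappa qS+4\pi N\delta_0,\\[2pt]
\Delta S=\kappa q(e^u-1)+(\kappa^2+2q^2e^u)S
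\end{array}\right.\qquad\text{in }\R^2 .
\end{equation}
Here $e^u$ is the squared modulus of the Higgs field and $S$ is a neutral scalar field. We put $S=\frac q\kappa(1-a)$ and $k=\kappa^2/(2q^2)$, and use $\sqrt2\,qx$ as the new variable. Then \eqref{phys} becomes
\begin{equation}\label{main}
\left\{\begin{array}{l}
-\Delta u=a-e^u-4\pi N\delta_0,\\[2pt]
-\Delta a=e^u(1-a)-k(a-e^u)
\end{array}\right.\qquad\text{in }\R^2 .
\end{equation}
By a solution we mean a pair for which $v=u-2N\log|x|$ and $a$ are smooth. When $k\to\infty$, after one more rescaling, \eqref{main} formally reduces to the Chern--Simons equation of Hong--Kim--Pac \cite{HKP} and Jackiw--Weinberg \cite{JW},
\begin{equation}\label{cs}
\Delta u+e^u(1-e^u)=4\pi N\delta_0 .
\end{equation}
When $k\to0$ it contains the Abelian Higgs vortex equation as a limit. We refer to \cite{Tar} for the background.

The model has two vacua. Solutions with $(u,a)\to(0,1)$ at infinity are called topological, and their flux is quantized. A solution is called \emph{non-topological} if
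\begin{equation}\label{nontop}
u(x)\to-\infty,\quad a(x)\to0\quad\text{as }|x|\to\infty,\qquad e^u\in L^1(\R^2).
\end{equation}
Such a solution has a \emph{decay exponent} $\beta>2$, for which
\begin{equation}\label{beta}
u(x)=-\beta\log|x|+O(1)\ \text{ near infinity},\qquad \int_{\R^2}(a-e^u)\,dx=2\pi(\beta+2N)
\end{equation}
(see Lemma \ref{basic}). The integral is a fixed multiple of the magnetic flux, so prescribing $\beta$ is the same as prescribing the flux.

For the scalar equation \eqref{cs} the radial theory is complete. Spruck and Yang \cite{SY} constructed radial non-topological solutions. Chan, Fu and Lin \cite{CFL} proved that each $\beta>2N+4$ is the exponent of exactly one of them, and that this solution is radially nondegenerate. That theorem is the starting point of the degree argument of Choe, Kim and Lin \cite{CKL} for separated vortices. For the Chern--Simons system with two Higgs particles, Huang and Lin \cite{HL} obtained the corresponding uniqueness theorem in the absence of vortices.

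For the system with the Maxwell term, topological solutions were constructed by Chae and Kim \cite{CK}, and periodic ones were studied by Ricciardi and Tarantello \cite{RT} and by Ao, Kwon and Lee \cite{AKL}. Chae and Imanuvilov \cite{CI} constructed non-topological solutions by perturbation from the Liouville equation, and Han and Jang \cite{HJ} constructed radial ones for $N=0$. Radial solutions of the related $O(3)$ model are analyzed in \cite{CC}. As far as we know, it has been open for every $k$ and every $N$ whether the flux determines a radial non-topological solution of \eqref{main}.

There are two difficulties. First, eliminating $a$ gives an equation of fourth order, so the Sturm comparison arguments available for \eqref{cs} do not apply. Second, for $N\ge1$ neither $u$ nor $a$ is monotone. The orthogonality relations that come from the Pohozaev identity then cannot be contradicted simply by counting sign changes.

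Our first theorem settles the uniqueness question with no restriction on the parameters.

\begin{thm}\label{thm1}
Let $k>0$ and $N\ge0$.
\begin{enumerate}
\item For each $\beta>2N+4$, system \eqref{main} has exactly one radial non-topological solution with decay exponent $\beta$. For $\beta\le 2N+4$ it has none.
\item The value $\lambda=\lim_{x\to0}(u(x)-2N\log|x|)$ is a real analytic, strictly increasing function of $\beta$. It maps $(2N+4,\infty)$ onto an interval $(-\infty,\lambda_*)$ with $\lambda_*<\infty$.
\end{enumerate}
\end{thm}

The second theorem concerns the linearized system
\begin{equation}\label{lin}
\left\{\begin{array}{l}
(-\Delta+e^u)\phi=\alpha,\\[2pt]
(-\Delta+e^u+k)\alpha=e^u(1+k-a)\phi
\end{array}\right.\qquad\text{in }\R^2 .
\end{equation}

\begin{thm}\label{thm2}
Let $(u,a)$ be a radial non-topological solution of \eqref{main} and let $(\phi,\alpha)$ be a bounded solution of \eqref{lin}.
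\begin{enumerate}
\item If $N=0$, then $(\phi,\alpha)$ is a linear combination of $\partial_{x_1}(u,a)$ and $\partial_{x_2}(u,a)$.
\item If $N=1$, then $(\phi,\alpha)=0$.
\item If $N\ge2$, then $(\phi,\alpha)$ contains only the Fourier modes $\cos j\theta$, $\sin j\theta$ with $2\le j\le N$.
\end{enumerate}
In particular, \eqref{lin} never has a nonzero bounded radial solution.
\end{thm}

Without vortices the symmetry assumption can be dropped.

\begin{thm}\label{thm3}
Let $k>0$ and $N=0$. Every non-topological solution of \eqref{main} is a translate of one of the radial solutions in Theorem \ref{thm1}. Thus these solutions are in one-to-one correspondence with the pairs $(x_0,\beta)\in\R^2\times(4,\infty)$.
\end{thm}

\begin{rem}
For $N\ge1$, Theorem \ref{thm1} is a statement about radial solutions only. We do not decide whether the modes $2\le j\le N$ in Theorem \ref{thm2} occur for some values of $\beta$.
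\end{rem}

The method differs from the one used for \eqref{cs} in \cite{CFL}, since no zeros are counted. As in \cite{RT}, we regard \eqref{main} as the Euler--Lagrange equation of the formal energy $\frac12\int\big((\Delta u+1-e^u)^2+k|\nabla u|^2\big)$, whose second variation is
\begin{equation}\label{form}
\J(\phi)=\int_{\R^2}\Big((-\Delta\phi+e^u\phi)^2+k|\nabla\phi|^2-e^u(1-a)\phi^2\Big)dx .
\end{equation}
If $\phi$ is radial and $\int e^u\phi=0$, the variations of the two densities $e^u$ and $a$ can be produced by two radial displacements. In terms of these displacements $\J$ is a sum of squares. Since $\J$ also has a negative direction, there is no room for a kernel. Writing a variation of a density as a displacement is the idea behind the Brascamp--Lieb inequality \cite{BL} and McCann's displacement convexity \cite{Mc}. The new point is the exact cancellation that takes place when the two densities are displaced separately.

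Section 2 collects comparison principles, the behavior at infinity and a Pohozaev identity. In section 3 we prove the identity for $\J$ and deduce radial nondegeneracy. Section 4 treats the other Fourier modes and proves Theorem \ref{thm2}. In section 5 we analyze the set of radial solutions, and in section 6 we prove Theorems \ref{thm1} and \ref{thm3}.

\section{Preliminary results on the Maxwell--Chern--Simons system}

Throughout the paper we write
\[
\rho=e^u,\quad b=1-a,\quad B=a-\rho,\quad Q=\rho b,\quad W=Q+k\rho,\quad w=a+ku,
\]
and $H=-\Delta+\rho$. The function $\rho=|x|^{2N}e^v$ is smooth. Away from the origin, \eqref{main} reads $-\Delta u=B$, $-\Delta w=Q$. It also gives
\begin{equation}\label{three}
(H+k)a=(1+k)\rho,\qquad (H+k)b=k(1-\rho),\qquad (H+k)B=Q+\rho|\nabla u|^2 .
\end{equation}

\subsection{Comparison principles}

\begin{lem}\label{comp}
Suppose $\rho$ is bounded, and let $f\in C^2(\R^2)$ be bounded.
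\begin{enumerate}
\item If $Hf\ge0$ or $(H+k)f\ge0$, then $f>0$ or $f\equiv0$.
\item If $(H+k)f=O(|x|^{-p})$ at infinity with $p>0$, then $|f|+|\nabla f|=O(|x|^{-p})$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof:}
In (1), $\max(-f,0)$ is a bounded subharmonic function on the plane, hence constant. A negative constant is not a supersolution, so $f\ge0$, and the strong maximum principle applies. For (2), the function $h=(R^2+|x|^2)^{-p/2}$ satisfies $(H+k)h\ge\frac k2h$ if $R$ is large. Apply (1) to $Ch\pm f$ and then use interior gradient estimates. $\Box$

\begin{lem}\label{volt}
Let $d\ge1$ and let $c_{ij}\ge0$ be continuous on $[0,\infty)$. Suppose
\[
U''+\frac drU'=c_{11}U+c_{12}T,\qquad T''+\frac drT'=c_{21}U+c_{22}T,\qquad U'(0)=T'(0)=0 .
\]
If $U(0)\ge0$ and $T(0)\ge0$, then $U$ and $T$ are nonnegative and nondecreasing.
\end{lem}

\noindent{\bf Proof:}
Integrating twice gives a Volterra system with nonnegative kernel. Its solution is the limit of the Picard iterates, which are nonnegative. Then $(r^dU')'\ge0$ and $(r^dT')'\ge0$. $\Box$

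\subsection{Behavior at infinity and a Pohozaev identity}

The pointwise bounds in the next lemma are the planar version of those in \cite{RT}.

\begin{lem}\label{basic}
Let $(u,a)$ be a non-topological solution, not necessarily radial. Then $0\le\rho<a<1$ in $\R^2$. Moreover, with $\beta=\frac1{2\pi}\int B-2N$ we have $\beta>2$ and
\begin{equation}\label{asym}
u=-\beta\log|x|+C+o(1),\qquad a+|\nabla a|=O(|x|^{-\beta})\qquad\text{as }|x|\to\infty .
\end{equation}
\end{lem}

\noindent{\bf Proof:}
By \eqref{three} and Lemma \ref{comp}, $a>0$. Let $\rho$ attain its maximum at $x_0$ and $a$ at $x_1$. The first equation of \eqref{main} gives $B(x_0)\ge0$, so $\max\rho\le\max a$ and $B(x_1)\ge0$. The second equation gives $Q(x_1)\ge kB(x_1)\ge0$. If $a(x_1)>1$, this forces $B(x_1)=0$, hence $\rho(x_1)>1$ and $Q(x_1)<0$, a contradiction. So $\rho\le1$. The last two equations in \eqref{three} now give first $b>0$ and then $B>0$.

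Since $0<a\le(1+k)(-\Delta+k)^{-1}\rho$, we have $B\in L^1\cap L^\infty$. Let $M=\frac1{2\pi}\int B$ and
\[
\tilde v(x)=\frac1{2\pi}\int_{\R^2}\log\frac{1+|y|}{|x-y|}\,B(y)\,dy .
\]
Then $\tilde v\ge-M\log(1+|x|)$, and $\tilde v/\log|x|\to-M$ by the standard estimate for logarithmic potentials (see \cite{CL}). The function $v$ is bounded above, so the harmonic function $v-\tilde v$ has a logarithmic upper bound and is constant. Thus $\rho\ge c|x|^{-\beta}$ near infinity, and $\rho\in L^1$ implies $\beta>2$. For $2<p<\beta$ we get $\rho=O(|x|^{-p})$, and $B=O(|x|^{-p})$ by Lemma \ref{comp}. Hence $\tilde v+M\log|x|$ has a finite limit. This is the expansion of $u$, and Lemma \ref{comp} gives the estimate for $a$. $\Box$

\medskip

For radial functions we use the variables $t=\log r$ and $s=r^2$. A dot denotes $d/dt=r\,d/dr$, so that $\int_{\R^2}f\,dx=2\pi\int_{\R}sf\,dt$. For a radial solution put
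\[
Z=\dot u,\qquad \zeta=\dot a,\qquad Y=\dot w=\zeta+kZ .
\]
These are smooth functions on $\R^2$, with $Z(0)=2N$ and $Y(0)=2Nk$, and
\begin{equation}\label{ode}
\dot Z=-sB,\qquad \dot\zeta=s(kB-Q),\qquad \dot Y=-sQ .
\end{equation}
Applying $x\cdot\nabla$ to $-\Delta u=B$ and $-\Delta w=Q$ we obtain
\begin{equation}\label{scal}
(H+k)Z=Y+2B,\qquad HY=WZ+2Q .
\end{equation}

\begin{lem}\label{poho}
For a radial non-topological solution, $Z$ decreases strictly from $2N$ to $-\beta$, and $Y$ decreases strictly from $2Nk$ to $-k\beta$. Furthermore
\begin{equation}\label{pohoid}
\int_\R sB\,dt=\frac1k\int_\R sQ\,dt=\beta+2N,\qquad \int_\R sa^2\,dt=\frac k2(\beta+2N)(\beta-2N-4).
\end{equation}
In particular $\beta>2N+4$.
\end{lem}

\noindent{\bf Proof:}
Everything except the last identity follows from \eqref{ode} and Lemma \ref{basic}. Let
\[
\mathcal E=Z\zeta+\frac k2Z^2+s\Big(\frac12a^2+Q\Big).
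\]
By \eqref{ode}, $\dot{\mathcal E}=s(a^2+2Q)$. The limits of $\mathcal E$ at $t=-\infty$ and $t=+\infty$ are $2kN^2$ and $k\beta^2/2$. Integration gives the result. $\Box$

\section{The second variation}

In this section and the next, $(u,a)$ is a fixed radial non-topological solution. Let $\X$ be the space of bounded radial functions $\phi\in C^2(\R^2)$ such that $|H\phi|\le Ca$ for some $C$. For $\phi\in\X$ we have $\Delta\phi=O(r^{-\beta})$. So $\dot\phi$ has a limit at infinity, which is zero because $\phi$ is bounded. Hence
\begin{equation}\label{Xdecay}
\dot\phi=O(r^{2-\beta}),\qquad \int_{\R^2}H\phi=\int_{\R^2}\rho\phi .
\end{equation}
The form \eqref{form} is finite on $\X$. We write $\J(\phi,\xi)$ for the associated bilinear form. If $\phi,\xi\in\X$, and $\alpha=H\phi$ is of class $C^2$ with $\nabla\alpha=O(r^{-\beta})$, integration by parts gives
\begin{equation}\label{parts}
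\J(\phi,\xi)=\int_{\R^2}\big((H+k)\alpha-W\phi\big)\,\xi\,dx .
\end{equation}

The main result of this section is the following identity.

\begin{thm}\label{sos}
Let $\phi\in\X$ satisfy $\int_{\R^2}\rho\phi=0$. Put $\alpha=H\phi$ and
\[
\tau=\frac1{s\rho}\int_{-\infty}^ts\rho\phi\,dt,\qquad \sigma=\frac1{sa}\int_{-\infty}^ts\alpha\,dt .
\]
Then
\begin{equation}\label{sosid}
\frac{\J(\phi)}{2\pi}=\int_\R\Big(sQ\,\dot\tau^2+sa^2\big[(\dot\sigma+\sigma)^2+\sigma^2\big]+s^2aW(\tau-\sigma)^2\Big)dt .
\end{equation}
In particular $\J(\phi)>0$ unless $\phi=0$.
\end{thm}

\noindent{\bf Proof of Theorem \ref{sos}:}
The functions $\tau$ and $\sigma$ are bounded near $r=0$, because $\rho$ is comparable to $r^{2N}$ there and $a(0)>0$. By \eqref{Xdecay}, both $\rho\phi$ and $\alpha$ have integral zero. So the integrals defining $\tau$ and $\sigma$ are $O(r^{2-\beta})$ at infinity. Since $a>\rho\ge cr^{-\beta}$ there, $\tau$ and $\sigma$ are bounded on $\R$.

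Let $P=2+Z$, so that $(s\rho)^{\displaystyle\cdot}=s\rho P$ and $\dot P=-sB$. The definitions, together with $\ddot\phi=s(\rho\phi-\alpha)$, give
\begin{equation}\label{rel}
\phi=\dot\tau+P\tau,\qquad \alpha=a\dot\sigma+(2a+\zeta)\sigma,\qquad \dot\phi=s(\rho\tau-a\sigma).
\end{equation}
We write $f\simeq g$ if $\int_\R f\,dt=\int_\R g\,dt$. In the integrations by parts below, the boundary terms are
\[
sQP\tau^2,\quad sQ\phi\tau,\quad s\rho\zeta\tau^2,\quad sa(2a+\zeta)\sigma^2,\quad sa^2\sigma^2 .
\]
They are $O(r^2)$ at the origin and, by \eqref{asym}, $O(r^{2-\beta})$ at infinity. So they all vanish. By \eqref{asym} and \eqref{rel}, all the integrals converge absolutely.

\medskip

\noindent{\bf Step one: The term $-Q\phi^2$.}
We compute $sQ\phi^2$ in two ways. First,
\[
sQ\phi^2=sQ\dot\tau^2+sQP\,(\tau^2)^{\displaystyle\cdot}+sQP^2\tau^2,\qquad (sQP)^{\displaystyle\cdot}=sQP^2-s\rho\zeta P-s^2QB .
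\]
Therefore
\begin{equation}\label{way1}
sQ\phi^2\simeq sQ\dot\tau^2+s^2QB\tau^2+s\rho\zeta P\tau^2 .
\end{equation}
Second, since $\dot b=-\zeta$,
\begin{equation}\label{way2}
sQ\phi^2=b\phi\,(s\rho\tau)^{\displaystyle\cdot}\simeq-sQ\tau\dot\phi+s\rho\zeta\tau\phi .
\end{equation}
Subtract twice \eqref{way2} from \eqref{way1}. By \eqref{rel} and \eqref{ode}, the terms containing $\zeta$ combine to
\[
s\rho\zeta(P\tau^2-2\tau\phi)=-\zeta\,(s\rho\tau^2)^{\displaystyle\cdot}\simeq s^2\rho(kB-Q)\tau^2 .
\]
Using the formula for $\dot\phi$ and $B+\rho=a$, we arrive at
\begin{equation}\label{t1}
-sQ\phi^2\simeq sQ\dot\tau^2+s^2\big(aQ\tau^2-2aQ\tau\sigma+k\rho B\tau^2\big).
\end{equation}

\noindent{\bf Step two: The term $\alpha^2$.}
We have
\[
s\alpha^2=sa^2\dot\sigma^2+sa(2a+\zeta)(\sigma^2)^{\displaystyle\cdot}+s(2a+\zeta)^2\sigma^2
\]
and $\big(sa(2a+\zeta)\big)^{\displaystyle\cdot}=s(2a+\zeta)^2+sa(2\zeta+\dot\zeta)$. Hence
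\[
s\alpha^2\simeq sa^2\dot\sigma^2-s(a^2)^{\displaystyle\cdot}\sigma^2-sa\dot\zeta\sigma^2 .
\]
The middle term is $\simeq 2sa^2(\sigma^2+\sigma\dot\sigma)$. With \eqref{ode} this gives
\begin{equation}\label{t2}
s\alpha^2\simeq sa^2\big[(\dot\sigma+\sigma)^2+\sigma^2\big]+s^2a(Q-kB)\sigma^2 .
\end{equation}

\noindent{\bf Step three: The sum.}
We have $\J(\phi)=2\pi\int(s\alpha^2+k\dot\phi^2-sQ\phi^2)\,dt$ and $k\dot\phi^2=ks^2(\rho\tau-a\sigma)^2$. Add this to \eqref{t1} and \eqref{t2}. The coefficient of $s^2$ is
\[
aQ(\tau-\sigma)^2+k\big[\rho B\tau^2+(\rho\tau-a\sigma)^2-aB\sigma^2\big]=a(Q+k\rho)(\tau-\sigma)^2 .
\]
This proves \eqref{sosid}. If the right side of \eqref{sosid} vanishes, then $\sigma=\tau=0$, and so $\phi=0$. $\Box$

\begin{lem}\label{neg}
There is a positive function $\chi\in\X$ with $\J(\chi)<0$.
\end{lem}

\noindent{\bf Proof:}
Let $f=W\max(-Z,0)$. It is radial and Lipschitz, $f\not\equiv0$, and $0\le f\le C\rho$. By \eqref{three}, the bounded solution of $(H+k)\gamma=f$ satisfies $0<\gamma\le Ca$. Also $\nabla\gamma=O(r^{-\beta})$ by Lemma \ref{comp}. Next, \eqref{three} gives
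\begin{equation}\label{super}
H(1+k-a)=ka .
\end{equation}
So we can solve $H\chi=\gamma$ on large discs with zero boundary values and pass to the monotone limit. This yields a bounded positive radial solution $\chi$, and $\chi\in\X$.

The function $\eta=\gamma+k\chi$ satisfies $(H+k)\chi=\eta$ and $H\eta=f$. By \eqref{scal},
\[
H(\eta+Y)=f+WZ+2Q\ge0,\qquad (H+k)(\chi+Z)=\eta+Y+2B .
\]
Lemma \ref{comp} gives first $\eta+Y\ge0$ and then $\chi+Z>0$. Thus $\chi>\max(-Z,0)$, and \eqref{parts} yields $\J(\chi)=\int(f-W\chi)\chi<0$. $\Box$

\begin{thm}\label{radnondeg}
The form $\J$ has Morse index one on $\X$, and \eqref{lin} has no nonzero bounded radial solution.
\end{thm}

\noindent{\bf Proof:}
The first assertion follows from Theorem \ref{sos} and Lemma \ref{neg}. Let $(\phi,\alpha)$ be a bounded radial solution of \eqref{lin}. Then $|(H+k)\alpha|=|W\phi|\le C\rho$. By \eqref{three} and Lemma \ref{comp}, $|\alpha|\le Ca$ and $\nabla\alpha=O(r^{-\beta})$. Hence $\phi\in\X$, and $\J(\phi,\cdot)=0$ by \eqref{parts}.

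Since $\chi>0$, we can choose $c\in\R$ with $\int\rho(\phi-c\chi)=0$. Then
\[
0\le\J(\phi-c\chi)=c^2\J(\chi),
\]
so $c=0$. Now Theorem \ref{sos} applies to $\phi$ itself and gives $\phi=0$. Then $\alpha=H\phi=0$. $\Box$

\section{The higher Fourier modes}

For $j\ge1$ let
\[
H_j=-\frac{d^2}{dr^2}-\frac1r\frac d{dr}+\frac{j^2}{r^2}+\rho .
\]
We compare each Fourier coefficient with a positive solution or supersolution of a cooperative system. Lin and Zhang \cite[Theorem 2.1]{LZ} did this for Liouville systems, using the radial derivative of the solution. That derivative changes sign when $N\ge1$, so we use the following functions instead.

\begin{lem}\label{test}
Let $F=2(j-1)-Z$, $G=2k(j-1)-Y$, $f=r^{-j}F$ and $g=r^{-j}G$. Then
\begin{equation}\label{fg}
(H_j+k)f=g+2(j-1)r^{-j}a,\qquad H_jg=Wf\qquad\text{for }r>0 .
\end{equation}
If $j\ge N+1$, then $f>0$ and $g>0$ for $r>0$.
\end{lem}

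\noindent{\bf Proof:}
For any radial $h$ we have $H_j(r^{-j}h)=r^{-j}(Hh+2jh'/r)$. By \eqref{ode}, $F'/r=B$ and $G'/r=Q$. By \eqref{scal},
\[
(H+k)F=G+2(j-1)\rho-2B,\qquad HG=2k(j-1)\rho-WZ-2Q .
\]
Adding $2jB$ and $2jQ$ respectively gives \eqref{fg}. Positivity follows from Lemma \ref{poho}. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm2}:}
By Lemma \ref{comp}, $\alpha$ and $\nabla\alpha$ are $O(r^{-\beta})$. Thus $\Delta\phi=O(r^{-\beta})$, and $r|\nabla\phi|$ is bounded by scaled gradient estimates. The radial part of $(\phi,\alpha)$ vanishes by Theorem \ref{radnondeg}.

Let $(\phi_j,\alpha_j)$ be the coefficient of $\cos j\theta$ or of $\sin j\theta$, with $j\ge1$. Then $\phi_j=r^j\tilde\phi$ and $\alpha_j=r^j\tilde\alpha$, where $\tilde\phi$ and $\tilde\alpha$ are smooth and even, and
\begin{equation}\label{modej}
H_j\phi_j=\alpha_j,\qquad (H_j+k)\alpha_j=W\phi_j .
\end{equation}
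Multiply the first equation by $rg$ and the second by $rf$, add, and integrate by parts using \eqref{fg}. The boundary terms at infinity are $O(r^{-j})$. At the origin they tend to $2jG(0)\tilde\phi(0)+2jF(0)\tilde\alpha(0)$, where $F(0)=2(j-1-N)$ and $G(0)=kF(0)$. We obtain
\begin{equation}\label{green}
(j-1)\int_0^\infty a\,\alpha_j\,r^{1-j}dr+2j(j-1-N)\big(k\tilde\phi(0)+\tilde\alpha(0)\big)=0 .
\end{equation}

\noindent{\bf Case one: $j\ge2$ and $j\ge N+1$.}
By Kato's inequality, $H_j|\phi_j|\le|\alpha_j|$ and $(H_j+k)|\alpha_j|\le W|\phi_j|$ in the sense of distributions on $(0,\infty)$. Since $f$ and $g$ are positive, the computation that led to \eqref{green} now gives
\[
(j-1)\int_0^\infty a\,|\alpha_j|\,r^{1-j}dr+2j(j-1-N)\big(k|\tilde\phi(0)|+|\tilde\alpha(0)|\big)\le0 .
\]
Hence $\alpha_j=0$, and $\phi_j=0$ by the second equation in \eqref{modej}.

\medskip

\noindent{\bf Case two: $j=1$.}
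Put $U=\tilde\phi$ and $T=-(k\tilde\phi+\tilde\alpha)$. If $N\ge1$, then $T(0)=0$ by \eqref{green}. If $N=0$, the pair $(u',a')$ is a bounded solution of \eqref{modej}, and for this pair $T(0)=-w''(0)=Q(0)/2\neq0$. After subtracting a multiple of it we may again assume $T(0)=0$.

By \eqref{modej},
\[
U''+\frac3rU'=(\rho+k)U+T,\qquad T''+\frac3rT'=WU+\rho T .
\]
Changing the sign if necessary, we have $U(0)\ge0$. By Lemma \ref{volt}, $U$ is nonnegative and nondecreasing. But $U=\phi_1/r\to0$ at infinity. So $\phi_1=0$, and then $\alpha_1=0$.

The two cases cover all $j\ge1$ except $2\le j\le N$. Theorem \ref{thm2} follows. $\Box$

\section{The set of radial solutions}

A radial solution is determined by the initial values $\lambda=v(0)$ and $a(0)$, with $v'(0)=a'(0)=0$. It depends continuously on them. Let $\Lambda$ be the set of all $\lambda$ that arise from radial non-topological solutions.

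\begin{lem}\label{onelambda}
Each $\lambda\in\Lambda$ arises from exactly one radial non-topological solution. Moreover $\Lambda\subset(-\infty,1/4)$.
\end{lem}

\noindent{\bf Proof:}
Suppose two such solutions have the same $\lambda$, and $a_1(0)<a_2(0)$. Put $U=v_1-v_2$ and $T=a_2-a_1-kU$. Write $\rho_1-\rho_2=cU$ with $c\ge0$ continuous. Then
\[
\Delta U=(k+c)U+T,\qquad \Delta T=(k\rho_1+b_2c)U+\rho_1T,
\]
with $U(0)=0$ and $T(0)>0$. By Lemma \ref{volt}, $a_2-a_1=T+kU\ge T(0)$ everywhere. This contradicts \eqref{nontop}.

Finally, $\Delta v\ge-1$ gives $\lambda\le v(1)+\frac14$, and $v(1)=u(1)<0$. $\Box$

\medskip

Thus the decay exponent is a function $\beta(\lambda)$ on $\Lambda$.

\begin{lem}\label{local}
The set $\Lambda$ is open. On each of its components, $\beta(\lambda)$ is continuous and strictly monotone, and its inverse is real analytic.
\end{lem}

\noindent{\bf Proof:}
Fix a radial non-topological solution $(u_0,a_0)$ with exponent $\beta_0$. By Lemma \ref{poho}, $\beta_0>4$. Let $E$ be the Banach space of continuous radial functions with $\sup(1+r)^3|f|<\infty$. Let
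\[
E_1=\{\phi\text{ bounded and radial}:\ \Delta\phi\in E\},\qquad E_2=\{\alpha\in E:\ \Delta\alpha\in E\},
\]
with the graph norms. For $\beta$ near $\beta_0$, $\phi\in E_1$ and $a\in E_2$, put
\[
v=v_0+\phi-\frac{\beta-\beta_0}2\log(1+r^2),\qquad \rho=r^{2N}e^v,
\]
\[
\mathcal F(\beta,\phi,a)=\big(-\Delta v+\rho-a,\ (-\Delta+\rho+k)a-(1+k)\rho\big).
\]
Since $\beta_0>3$, $\mathcal F$ is a real analytic map into $E\times E$ near $(\beta_0,0,a_0)$. Its zeros are radial non-topological solutions with exponent $\beta$. Its derivative in $(\phi,a)$ at $(\beta_0,0,a_0)$ is
\[
(\phi,\alpha)\mapsto\big(H\phi-\alpha,\ (H+k)\alpha-W\phi\big),
\]
where $H$ and $W$ are those of $(u_0,a_0)$.

By Lemma \ref{comp}, $H+k:E_2\to E$ is an isomorphism. So is $H:E_1\to E$. Indeed, it is injective by Lemma \ref{comp}. It is surjective because, by \eqref{super}, the bounded positive function
\[
h=C(1+k-a_0)+1-(1+r^2)^{-1/2}
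\]
satisfies $Hh\ge c(1+r)^{-3}$ when $C$ is large. The map $\phi\mapsto W\phi$ is compact from $E_1$ to $E$, since $W=O(r^{-\beta_0})$. Hence the derivative is Fredholm of index zero, and by Theorem \ref{radnondeg} it is an isomorphism.

The implicit function theorem gives an analytic family of solutions indexed by $\beta$ near $\beta_0$. Along this family $\lambda$ is an analytic function of $\beta$, and it is injective by Lemma \ref{onelambda}. So it is a homeomorphism onto an open interval, with inverse $\beta(\lambda)$. A continuous, locally injective function on an interval is strictly monotone, and the lemma follows. $\Box$

\medskip

We call a radial solution \emph{admissible} on $[0,r_1]$ if $0\le\rho\le a\le1$ there. In that case $v$ and $Z$ are nonincreasing on $[0,r_1]$, so $Z\le2N$ and $\rho\le e^\lambda r^{2N}$.

\begin{lem}\label{annulus}
For $0<c\le\frac12$ there is $R(c)\ge1$ with the following properties. Let a solution be admissible on $[0,r_1]$.
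\begin{enumerate}
\item If $Z(r_1)\ge0$ and $c\le\rho(r_1)\le1-c$, then $r_1\le R(c)$.
\item If $e^\lambda R(c)^{2N}<c$, then $\rho<c$ on $[0,r_1]$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof:}
In (1) we have $0\le Z\le2N$ on $[0,r_1]$. So $4^{-N}c\le\rho\le1-c$ on $[r_1/2,r_1]$, and $\int_{|x|<r_1}B\le4\pi N$ by \eqref{ode}. On the annulus $r_1/2<|x|<r_1$,
\[
-\Delta a+(1+k)B=Q+B\ge\rho(b+B)=\rho(1-\rho)\ge4^{-N}c^2 .
\]
Multiply by $\eta(x/r_1)$, where $\eta$ is a fixed cut-off function supported in $\frac12<|x|<1$, and integrate by parts. Since $0\le a\le1$, we get $c^2r_1^2\le C(N,k)$.

In (2) we have $\rho(0)<c$. If $\rho$ first reaches $c$ at $r_2\le r_1$, then $Z(r_2)\ge0$, so $r_2\le R(c)$ by (1). But then $\rho(r_2)\le e^\lambda r_2^{2N}<c$, a contradiction. $\Box$

\begin{lem}\label{dich}
A radial solution which is admissible on $[0,\infty)$ is either non-topological or satisfies $\rho\to1$ at infinity.
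\end{lem}

\noindent{\bf Proof:}
If $Z\ge0$ everywhere, then $\rho$ is nondecreasing, and its limit is $1$ by Lemma \ref{annulus}(1). Otherwise $\rho=O(r^{-\epsilon})$ for some $\epsilon>0$, and $a\to0$ by Lemma \ref{comp}.

Suppose that in the second case $Z\ge-2$ everywhere. Then $sQ$ is bounded below by a positive constant for large $r$. By \eqref{ode}, $\dot a=Y-kZ\to-\infty$, which contradicts $a\ge0$. So $Z<-2$ somewhere. Since $Z$ is nonincreasing, $\rho\in L^1$. $\Box$

\begin{lem}\label{exist}
The set $\Lambda$ contains all sufficiently negative $\lambda$, and $\beta(\lambda)\to2N+4$ as $\lambda\to-\infty$.
\end{lem}

\noindent{\bf Proof:}
We begin with an observation. Let $f$ be radial, with $(H+k)f>0$ on an interval $(r_*,r_*+\epsilon)$, $f(r_*)=0$ and $f'(r_*)\le0$. Then $f<0$ on that interval. Indeed, if $h>0$ is the regular radial solution of $(H+k)h=0$, then $\big(rh^2(f/h)'\big)'=-rh\,(H+k)f<0$. By \eqref{three}, the observation applies to $f=b$ where $\rho<1$, and to $f=B$ where $b>0$.

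Fix $\lambda$ with $e^\lambda R(\frac12)^{2N}<\frac12$, and let $a(0)$ vary in $I=[\rho(0),1]$. Define
\begin{align*}
I_1&=\{a(0)\in I:\ \text{for some $r$, }\ b(r)<0\text{ and }B>0\text{ on }[0,r]\},\\
I_2&=\{a(0)\in I:\ \text{for some $r$, }\ B(r)<0\text{ and }b>0\text{ on }[0,r]\}.
\end{align*}
These sets are disjoint and relatively open in $I$. The observation with $r_*=0$ shows that $1\in I_1$ and $\rho(0)\in I_2$. So some interior point of $I$ belongs to neither set.

For this initial value let $[0,r_*)$ be the maximal interval on which $B>0$ and $b>0$. There $\Delta v$ and $\Delta a$ are bounded, and $\rho<\frac12$ by Lemma \ref{annulus}(2). Suppose $r_*<\infty$. Then the solution extends past $r_*$, and $B+b=1-\rho\ge\frac12$ at $r_*$. So exactly one of $B$ and $b$ vanishes at $r_*$, with nonpositive derivative. By the observation it becomes negative, which puts $a(0)$ in $I_1\cup I_2$. Hence $r_*=\infty$, and $\lambda\in\Lambda$ by Lemma \ref{dich}.

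By Lemma \ref{annulus}(2), $\max\rho\to0$ as $\lambda\to-\infty$. By \eqref{three}, $m:=\max a\le\frac{1+k}k\max\rho$, so $m\to0$ as well. Since $a^2\le m(B+\rho)\le m\big(B+\frac Q{1-m}\big)$, the identities \eqref{pohoid} give
\[
0<\frac k2(\beta-2N-4)\le m\Big(1+\frac k{1-m}\Big)\to0 .\qquad\Box
\]

\section{Uniqueness and classification}

\subsection{Proof of Theorem \ref{thm1}}

We first show that $\beta(\lambda)\to\infty$ at every finite endpoint $\bar\lambda$ of a component of $\Lambda$. Since $\Lambda$ is open, $\bar\lambda\notin\Lambda$. Let $\lambda_n\in\Lambda$ tend to $\bar\lambda$. The corresponding solutions satisfy $0<a_n<1$, $|\Delta v_n|\le1$ and $|\Delta a_n|\le1+k$. So a subsequence converges locally uniformly to a radial solution which is admissible on $[0,\infty)$ and has $v(0)=\bar\lambda$.

This limit is not non-topological. By Lemma \ref{dich} it satisfies $a\ge\rho\to1$. Fatou's lemma gives $\int a_n^2\to\infty$, and $\beta(\lambda_n)\to\infty$ by \eqref{pohoid}. Since the sequence was arbitrary, the claim follows.

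By Lemma \ref{local}, $\beta$ is monotone on each component of $\Lambda$, so it cannot tend to $+\infty$ at both ends. Hence no component is bounded. As $\Lambda$ is nonempty and bounded above, $\Lambda=(-\infty,\lambda_*)$ for some finite $\lambda_*$.

On this interval $\beta$ is continuous and strictly monotone. It tends to $2N+4$ at the left end by Lemma \ref{exist}, and to $\infty$ at the right end. So it is an increasing bijection onto $(2N+4,\infty)$, and its inverse is analytic by Lemma \ref{local}. Together with Lemma \ref{onelambda}, this proves Theorem \ref{thm1}. $\Box$

\subsection{Proof of Theorem \ref{thm3}}

Let $N=0$. By Theorem \ref{thm1} it suffices to show that a non-topological solution is radial about some point. The system is cooperative in the variables $(u,w)$, and we use the method of moving planes as in \cite{BS,CL}.

For $\mu\in\R$ let $\Sigma_\mu=\{x_1>\mu\}$ and $x^\mu=(2\mu-x_1,x_2)$. On $\Sigma_\mu$ put
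\[
U(x)=u(x^\mu)-u(x),\qquad T(x)=w(x^\mu)-w(x).
\]
Both functions vanish on $\partial\Sigma_\mu$, and they tend to $0$ at infinity by \eqref{asym}. Write $\rho(x^\mu)-\rho(x)=cU$ with $c>0$. Note that $c\le\rho(x)$ wherever $U<0$. Then
\begin{equation}\label{mp}
-\Delta U=T-kU-cU,\qquad -\Delta T=\rho(x^\mu)(kU-T)+bcU .
\end{equation}
Fix $0<\epsilon<\beta-2$ and let $\omega=2-(1+|x|^2)^{-\epsilon/2}$. Since $-\Delta\omega\sim\epsilon^2|x|^{-2-\epsilon}$, there is $R$ such that $-\Delta\omega>\rho\omega/k$ for $|x|\ge R$.

\medskip

\noindent{\bf Claim.} {\it If $m=\inf_{\Sigma_\mu}\min(kU,T)/\omega$ is negative, it is attained at a point with $|x|<R$.}

\medskip

The infimum is attained at some $x\in\Sigma_\mu$. Suppose $|x|\ge R$.

If $kU=m\omega$ at $x$, then $-\Delta(kU)\le m(-\Delta\omega)<0$ there. On the other hand $T\ge kU$ and $U<0$ at $x$, so \eqref{mp} gives $-\Delta U>0$.

If $T=m\omega$ at $x$, then $-\Delta T\le m(-\Delta\omega)<m\rho\omega/k$ there. On the other hand $kU\ge T$ at $x$, so \eqref{mp} gives $-\Delta T\ge bcU\ge m\rho\omega/k$.

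Both cases are contradictory, and the claim is proved.

\medskip

By the claim, $U\ge0$ and $T\ge0$ for all $\mu\ge R$. Let $\mu_0$ be the infimum of those $\mu'$ such that this holds for all $\mu\ge\mu'$. It is finite, because otherwise $u$ would be monotone in $x_1$. At $\mu=\mu_0$ we have $U,T\ge0$.

Suppose $U\not\equiv0$ at $\mu_0$. By \eqref{mp}, the strong maximum principle and Hopf's lemma, $U$ and $T$ are positive in $\Sigma_{\mu_0}$ and have positive $x_1$-derivatives on $\partial\Sigma_{\mu_0}$. By continuity they remain nonnegative in $\Sigma_\mu\cap\{|x|\le R\}$ for $\mu$ slightly smaller than $\mu_0$. By the claim they then remain nonnegative in all of $\Sigma_\mu$. This contradicts the definition of $\mu_0$.

Hence $u$ is symmetric about the line $x_1=\mu_0$, and so is $a=e^u-\Delta u$. The same argument gives a line of symmetry in every direction. All these lines pass through the center of mass of $\rho^2$, which is well defined because $2\beta>4$. So the solution is radial about that point. Theorem \ref{thm3} is proved. $\Box$

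\begin{thebibliography}{99}

\bibitem{AKL} W. Ao, O. Kwon, Y. Lee, \emph{Periodic Maxwell--Chern--Simons vortices with concentrating property}, arXiv:1907.03559.

\bibitem{BL} H. J. Brascamp, E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{BS} J. Busca, B. Sirakov, \emph{Symmetry results for semilinear elliptic systems in the whole space}, J. Differential Equations 163 (2000), 41--56.

\bibitem{CI} D. Chae, O. Yu. Imanuvilov, \emph{Non-topological multivortex solutions to the self-dual Maxwell--Chern--Simons--Higgs systems}, J. Funct. Anal. 196 (2002), 87--118.

\bibitem{CK} D. Chae, N. Kim, \emph{Topological multivortex solutions of the self-dual Maxwell--Chern--Simons--Higgs system}, J. Differential Equations 134 (1997), 154--182.

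\bibitem{CFL} H. Chan, C.-C. Fu, C.-S. Lin, \emph{Non-topological multi-vortex solutions to the self-dual Chern--Simons--Higgs equation}, Comm. Math. Phys. 231 (2002), 189--221.

\bibitem{CL} W. Chen, C. Li, \emph{Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. 63 (1991), 615--622.

\bibitem{CC} Z.-Y. Chen, J.-L. Chern, \emph{The analysis of solutions for Maxwell--Chern--Simons $O(3)$ sigma model}, Calc. Var. Partial Differential Equations 58 (2019), article 147.

\bibitem{CKL} K. Choe, N. Kim, C.-S. Lin, \emph{Existence of self-dual non-topological solutions in the Chern--Simons Higgs model}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 837--852.

\bibitem{HJ} J. Han, J. Jang, \emph{Nontopological bare solutions in the relativistic self-dual Maxwell--Chern--Simons--Higgs model}, J. Math. Phys. 46 (2005).

\bibitem{HKP} J. Hong, Y. Kim, P. Y. Pac, \emph{Multivortex solutions of the Abelian Chern--Simons--Higgs theory}, Phys. Rev. Lett. 64 (1990), 2230--2233.

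\bibitem{HL} H.-Y. Huang, C.-S. Lin, \emph{Uniqueness of non-topological solutions for the Chern--Simons system with two Higgs particles}, Kodai Math. J. 37 (2014), 274--284.

\bibitem{JW} R. Jackiw, E. J. Weinberg, \emph{Self-dual Chern--Simons vortices}, Phys. Rev. Lett. 64 (1990), 2234--2237.

\bibitem{LLM} C. Lee, K. Lee, H. Min, \emph{Self-dual Maxwell Chern--Simons solitons}, Phys. Lett. B 252 (1990), 79--83.

\bibitem{LZ} C.-S. Lin, L. Zhang, \emph{On Liouville systems at critical parameters, Part 1: one bubble}, J. Funct. Anal. 264 (2013), 2584--2636.

\bibitem{Mc} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

\bibitem{RT} T. Ricciardi, G. Tarantello, \emph{Vortices in the Maxwell--Chern--Simons theory}, Comm. Pure Appl. Math. 53 (2000), 811--851.

\bibitem{SY} J. Spruck, Y. Yang, \emph{The existence of non-topological solitons in the self-dual Chern--Simons theory}, Comm. Math. Phys. 149 (1992), 361--376.

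\bibitem{Tar} G. Tarantello, \emph{Selfdual Gauge Field Vortices: An Analytical Approach}, Birkh\"auser, Boston, 2008.

\end{thebibliography}

\end{document}
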